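\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observations}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NS}{\mathrm{N}^1}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[An elementary proof of Vial's criterion]{An elementary proof of Vial's
criterion for numerically exceptional collections on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vial determined, in terms of the N\'eron--Severi lattice and the canonical class,
which smooth projective surfaces with $\chi(O_S)=1$ over an arbitrary field carry
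a numerically exceptional collection of line bundles of maximal length. We give a
short proof of this theorem whose only outside ingredients are the Riemann--Roch
formula and the Hodge index theorem. In Picard rank greater than ten, the earlier
proofs rely on a theorem of Nikulin about orbits of characteristic vectors. We
replace it with an explicit isometry, obtained by rescaling two hyperbolic planes.
\end{abstract}

\maketitle

\section*{Introduction}

Exceptional collections of maximal length on surfaces have attracted attention
because their orthogonal complements can be phantom categories; by work of Krah
\cite{krah2}, this happens even on a rational surface. Before looking for such a
collection, one wants to know whether the Euler pairing allows it. For collections
of line bundles, the question was settled by Vial \cite[Theorem 3.1]{vial}. His
criterion was taken up by Kuznetsov \cite{kuznetsov}, and it underlies the study
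of mutations in \cite{krah}. The aim of this note is to prove the criterion, in
its full generality, by a short and elementary argument.

\subsection*{The criterion}
Let $S$ be a smooth projective surface over a field $k$, and let $n$ be the rank
of the lattice $\NS(S)$ of divisors modulo numerical equivalence. For $E,F$ in
$D^b(S)$, put $\chi(E,F)=\sum_l(-1)^l\dim_k\operatorname{Hom}(E,F[l])$. A sequence
of objects $(E_i)$ is \emph{numerically exceptional} if $\chi(E_i,E_i)=1$ for all
$i$ and $\chi(E_j,E_i)=0$ for $j>i$. It has \emph{maximal length} if it has $n+2$
terms.

\begin{introthm}[Vial; Theorem \ref{T:main}]
Suppose that $\chi(O_S)=1$. Then $S$ carries a numerically exceptional collection
of maximal length made of line bundles, or equivalently one made of objects of
rank one, if and only if $K_S^2=10-n$ and one of the following holds:
\begin{itemize}
\item $\NS(S)\cong\langle1\rangle$, and $K_S$ is three times a primitive class;
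\item $\NS(S)$ is a hyperbolic plane, and $K_S$ is twice a primitive class;
\item $\NS(S)\cong\langle1\rangle\oplus\langle-1\rangle^{\oplus(n-1)}$ with
$n\geq2$, and $K_S$ is primitive.
\end{itemize}
\end{introthm}

The harder half is the sufficiency of these conditions. It comes down to the
following statement, which we also prove from scratch.

\begin{introthm}[Proposition \ref{P:orbit}]\label{T:introorbit}
For $n\geq3$, the primitive characteristic vectors of square $10-n$ in
$\langle1\rangle\oplus\langle-1\rangle^{\oplus(n-1)}$ form a single orbit under
the orthogonal group.
\end{introthm}

\subsection*{Earlier proofs}
Vial obtains the necessity of the conditions from a reduction theory for
tridiagonal unimodular forms \cite[A.3--A.10]{vial}. He proves Theorem
\ref{T:introorbit} in \cite[Proposition A.12]{vial}. There the cases $n<10$ and
$n=10$ are handled by reflections, followed by two separate Diophantine arguments,
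and all the cases $n>10$ are quoted from a general theorem of Nikulin on
indefinite lattices. Kuznetsov \cite{kuznetsov} simplified the criterion and
extended it to surface-like pseudolattices, by means of a minimal model program
for exceptional bases. His proof, the closest to ours that we know, takes
\cite[Proposition A.12]{vial} as an input, and so depends on Nikulin's theorem
too. We do not treat his extension here.

\subsection*{The present proof}
As in Hille--Perling \cite{hp}, a collection is encoded by a cycle of $n+2$
divisor classes with sum $-K_S$. For $n\geq3$, the Hodge index theorem shows
directly that a member of the cycle has square $-1$, with no prior change of basis
or mutation. Contracting that member proves necessity by induction. The
contraction is the familiar one from toric geometry, and versions of it appear in
\cite{hp,vial,kuznetsov}.

For Theorem \ref{T:introorbit}, we split off a hyperbolic plane $\Z e\oplus\Z f$
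and write the vector as $2ae+2bf+x$. When $n\leq10$, we run a variant of Vial's
reduction; in these coordinates it ends with a single inequality. When $n>10$, we
show that prime factors can be moved from $b$ to $a$, starting from the easy case
$a=1$. This resembles the classical argument of Eichler and Wall
\cite{eichler,wall} (see also \cite[\S3]{ghs}). That argument needs two
orthogonal hyperbolic planes, which do not exist in signature $(1,n-1)$. We use
instead a second hyperbolic plane that is orthogonal to the \emph{vector}, and
that shares an isotropic line with the first plane modulo a prime $p$. Rescaling
either plane by $p$ then gives the same lattice, so the two rescalings differ by
an integral isometry.

The rescaled lattice is a $p$-neighbour in the sense of Kneser
\cite{kneser,voight}, and describing neighbours by hyperbolic planes is standard
over the $p$-adic integers; see for instance \cite[\S8]{kmvy}. What we add is
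that, in our situation, the plane can be written down over $\Z$ and orthogonal to
the given vector (Lemmas \ref{L:lift} and \ref{L:move}). No result about
neighbours, genera or discriminant forms is used.

\subsection*{Notations}
A \emph{lattice} is a finitely generated free abelian group with an integral
symmetric bilinear form $v\cdot w$, and $\oplus$ is the orthogonal sum. We write
$\langle\pm1\rangle$ for the lattice generated by one vector of square $\pm1$. A
\emph{hyperbolic pair} is a pair of vectors $(e,f)$ with $e^2=f^2=0$ and
$e\cdot f=1$. It spans a copy of the hyperbolic plane $U$, which is an orthogonal
summand of any lattice containing it. A vector $\sigma$ is \emph{primitive} if it
is not divisible by an integer $>1$, and \emph{characteristic} if
$\sigma\cdot v\equiv v^2\pmod 2$ for all $v$. A lattice is \emph{even} if all
squares are even. The lattice $\NS(S)$ has signature $(1,n-1)$ by the Hodge index
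theorem, and $K_S$ is characteristic by Riemann--Roch.

\section{Collections of objects of rank one and toric systems}

In this section $S$ is a smooth projective surface over a field, with
$\chi(O_S)=1$, and $n=\rk\NS(S)$. The material is known (see \cite{hp},
\cite[Proposition 2.1]{vial} and \cite[\S2]{el}); we include the proof for
completeness.

\subsection{The Riemann--Roch formula in rank one}
For $D\in\NS(S)$, put $p_a(D)=1+\frac12D\cdot(D+K_S)$. If $E,F\in D^b(S)$ have
rank one, the Riemann--Roch formula reads
\begin{equation}\label{E:RR}
\chi(E,F)=p_a\big(c_1(E)-c_1(F)\big)-\deg c_2(E)-\deg c_2(F).
\end{equation}
Thus $\chi(E,E)=1$ exactly when $\deg c_2(E)=0$, as is the case for line bundles.

\subsection{Toric systems}

\begin{defn}\label{D:toric}
A \emph{toric system} in a lattice of rank $n\geq1$ is a family of vectors
$(D_i)$, indexed by $i\in\Z/(n+2)\Z$, such that
\[
D_i\cdot D_{i+1}=1,\qquad D_i\cdot D_j=0\quad\text{for }j\notin\{i-1,i,i+1\}.
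\]
Its \emph{sum} is $D_0+\cdots+D_{n+1}$. In contrast with
\cite[Definition 2.6]{hp}, we impose no condition on the squares $D_i^2$.
\end{defn}

\begin{prop}\label{P:dictionary}
Let $E_0,\ldots,E_{n+1}$ be objects of rank one with $\chi(E_i,E_i)=1$. Put
\[
D_i=c_1(E_i)-c_1(E_{i-1})\quad(1\leq i\leq n+1),\qquad
D_0=-K_S-(D_1+\cdots+D_{n+1}).
\]
Then $(E_i)$ is numerically exceptional if and only if $(D_i)$ is a toric system
in $\NS(S)$.
\end{prop}

\begin{proof}
For $1\leq i\leq j\leq n+1$, formula \eqref{E:RR} gives
\[
\chi(E_j,E_{i-1})=p_a(D_i+\cdots+D_j)
=\sum_{l=i}^jp_a(D_l)+\sum_{i\leq l<l'\leq j}D_l\cdot D_{l'}-(j-i).
\]
By induction on $j-i$, these numbers all vanish if and only if, for indices
between $1$ and $n+1$,
\[
p_a(D_i)=0,\qquad D_i\cdot D_{i+1}=1,\qquad D_i\cdot D_j=0\quad(j>i+1).
\]
The definition of $D_0$ gives $2p_a(D_i)=2-\sum_{j\neq i}D_i\cdot D_j$, where now
$j$ runs from $0$ to $n+1$. So, given the last two conditions, the first one says
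that $D_0\cdot D_i$ is $1$ for $i\in\{1,n+1\}$ and is $0$ for $1<i<n+1$.
\end{proof}

\section{The criterion for collections of maximal length}

Proposition \ref{P:dictionary} turns the criterion into a statement about
lattices, Theorem \ref{T:lattice}, which is proved in the appendix.

\begin{thm}[{\cite[Theorem 3.1]{vial}}]\label{T:main}
For a smooth projective surface $S$ over any field, with $\chi(O_S)=1$ and
$n=\rk\NS(S)$, the conditions below are equivalent.
\begin{enumerate}[(i)]
\item There is a numerically exceptional collection of $n+2$ line bundles on $S$.
\item There is a numerically exceptional collection of $n+2$ objects of rank one
in $D^b(S)$.
\item $K_S^2=10-n$, and one of the following holds:
\begin{itemize}
\item $\NS(S)\cong\langle1\rangle$, and $K_S$ is three times a primitive class;
\item $\NS(S)\cong U$, and $K_S$ is twice a primitive class;
\item $\NS(S)\cong\langle1\rangle\oplus\langle-1\rangle^{\oplus(n-1)}$ with
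$n\geq2$, and $K_S$ is primitive.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{proof}
Line bundles have rank one, so (i) implies (ii). By Proposition
\ref{P:dictionary}, (ii) implies that $-K_S$ is the sum of a toric system.
Conversely, given a toric system $(D_i)$ with sum $-K_S$, the same proposition
shows that line bundles with classes $0,D_1,D_1+D_2,\ldots,D_1+\cdots+D_{n+1}$
satisfy (i). Finally, $\NS(S)$ has signature $(1,n-1)$ and $-K_S$ is
characteristic. So, by Theorem \ref{T:lattice}, $-K_S$ is the sum of a toric
system if and only if (iii) holds.
\end{proof}

\begin{rmk}
In the introduction of \cite{vial}, the lattice in the third case of (iii) is
described as odd and unimodular of rank $>1$. The two wordings agree by the
textbook fact that an odd indefinite unimodular lattice is a sum of copies of
$\langle1\rangle$ and $\langle-1\rangle$ \cite[Theorem II.4.3]{mh}. We use that
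fact nowhere else.
\end{rmk}

\appendix

\section{On toric systems and characteristic vectors}

We consider pairs $(\Lambda,\sigma)$ of a lattice and a vector in it, up to
isometry. The vector $\sigma$ plays the role of $-K_S$.

\begin{defn}
The \emph{blow-up} of $(\Lambda,\sigma)$ is $(\Lambda\oplus\Z R,\sigma-R)$, where
$R^2=-1$. A pair is \emph{standard} if it is obtained by zero or more blow-ups
from $(\Z h,3h)$, where $h^2=1$, or from $(U,2e+2f)$, where $(e,f)$ is a
hyperbolic pair. These two initial pairs are those of $\PP^2$ and
$\PP^1\times\PP^1$.
\end{defn}

The orthogonal basis $(e+f-R,\ e-R,\ f-R)$ of $U\oplus\Z R$ shows that
\begin{equation}\label{E:iso}
U\oplus\langle-1\rangle\cong\langle1\rangle\oplus\langle-1\rangle^{\oplus2}.
\end{equation}

\begin{thm}\label{T:lattice}
For a vector $\sigma$ in a lattice $\Lambda$ of signature $(1,n-1)$, the
conditions below are equivalent.
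\begin{enumerate}[(i)]
\item $\sigma$ is the sum of a toric system.
\item $(\Lambda,\sigma)$ is standard.
\item $\sigma$ is characteristic, $\sigma^2=10-n$, and one of the following holds:
\begin{itemize}
\item $\Lambda\cong\langle1\rangle$, and $\sigma$ is three times a primitive
vector;
\item $\Lambda\cong U$, and $\sigma$ is twice a primitive vector;
\item $\Lambda\cong\langle1\rangle\oplus\langle-1\rangle^{\oplus(n-1)}$ with
$n\geq2$, and $\sigma$ is primitive.
\end{itemize}
\end{enumerate}
\end{thm}

The two implications with content are (i) $\Rightarrow$ (ii) and (iii)
$\Rightarrow$ (ii). They are the subject of Propositions \ref{P:contract} and
\ref{P:orbit}.

\subsection{Contracting a toric system}

\begin{lem}\label{L:minusone}
A toric system in a lattice of signature $(1,n-1)$, with $n\geq3$, has a member of
square $-1$.
\end{lem}

\begin{proof}
Suppose that $D_i^2\geq0$ and $D_j^2\geq0$, with $j\notin\{i-1,i,i+1\}$. These two
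vectors are non-zero and orthogonal. Since there is no positive semi-definite
plane in signature $(1,n-1)$, they are proportional. Hence
$D_j\cdot D_{i\pm1}\neq0$, so that $j=i+2=i-2$ in $\Z/(n+2)\Z$. This is impossible
for $n\geq3$.

The indices of the members of non-negative square are therefore pairwise adjacent.
After a cyclic shift, they lie in $\{n+1,0\}$. If no member had square $-1$, we
would have $D_i^2\leq-2$ for $1\leq i\leq n$, and so
\[
\Big(\sum_{i=1}^nc_iD_i\Big)^2\leq-c_1^2-c_n^2-\sum_{i=1}^{n-1}(c_i-c_{i+1})^2<0
\]
for all non-zero $c\in\R^n$. This would give a negative definite subspace of
dimension $n$, contrary to the signature.
\end{proof}

\begin{prop}\label{P:contract}
If $\Lambda$ has signature $(1,n-1)$ and $\sigma$ is the sum of a toric system
$(D_i)$, then $(\Lambda,\sigma)$ is standard.
\end{prop}

\begin{proof}
If $n=1$, the relations $D_0\cdot D_1=D_1\cdot D_2=D_2\cdot D_0=1$ force the three
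vectors to be one and the same generator $h$, with $h^2=1$. Thus $\sigma=3h$.

If $n=2$, the matrix of products of $(D_0,D_1)$ with $(D_3,D_2)$ is the identity.
Taking determinants, we see that $\Lambda$ is unimodular with basis $(D_0,D_1)$.
By the signature, the Gram determinant $D_0^2D_1^2-1$ is $-1$, so one of the two
vectors has square zero. Call it $F$ and call the other $C$. Then
\[
F^2=0,\qquad C\cdot F=1,\qquad\sigma\cdot F=2,\qquad\sigma\cdot C=C^2+2.
\]
These relations survive the addition of a multiple of $F$ to $C$, so we may assume
that $C^2\in\{0,-1\}$. If $C^2=0$, they give $\sigma=2C+2F$. If $C^2=-1$, they
give $\sigma=3h-C$, where $h=C+F$ has square $1$ and is orthogonal to $C$. Both
pairs are standard.

If $n\geq3$, Lemma \ref{L:minusone} gives a member $R=D_i$ with $R^2=-1$, and
$\Lambda=R^\perp\oplus\Z R$. Delete $D_i$, and replace $D_{i\pm1}$ with
$D_{i\pm1}+R$. The resulting vectors lie in $R^\perp$. The two modified ones have
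product $1$, and the other products of distinct members are unchanged. So we have
a toric system in $R^\perp$, with sum $\sigma+R$. By induction
$(R^\perp,\sigma+R)$ is standard, and $(\Lambda,\sigma)$ is its blow-up.
\end{proof}

\subsection{Characteristic vectors of square $10-n$}

Let $m=n-2\geq1$, and let $\Lambda=U\oplus\langle-1\rangle^{\oplus m}$, with its
natural basis $e,f,u_1,\ldots,u_m$. By \eqref{E:iso}, this lattice is isometric to
$\langle1\rangle\oplus\langle-1\rangle^{\oplus(n-1)}$. For integers $a,b$ and a
vector $x=\sum x_iu_i$, put
\[
[a,b,x]=2ae+2bf+x,\qquad\sigma_0=[1,1,u_1+\cdots+u_m].
\]
The pair $(\Lambda,\sigma_0)$ is standard: it is the $m$-fold blow-up of
$(U,2e+2f)$, with the $-u_i$ as the added vectors. The characteristic vectors of
square $10-n=8-m$ are exactly the $[a,b,x]$ such that
\begin{equation}\label{E:norm}
\text{all $x_i$ are odd}\qquad\text{and}\qquad8(ab-1)=\sum_{i=1}^m(x_i^2-1).
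\end{equation}
For such a vector, $ab\geq1$. We write $\sigma\sim\sigma'$ if an isometry of
$\Lambda$ takes $\sigma$ to $\sigma'$.

\begin{prop}\label{P:orbit}
If $\sigma\in\Lambda$ is primitive and characteristic, and $\sigma^2=8-m$, then
$\sigma\sim\sigma_0$.
\end{prop}

We begin with some classical isometries and two lemmas.

\begin{obs}\label{O:moves}
Let $[a,b,x]$ satisfy \eqref{E:norm}.
\begin{enumerate}[(i)]
\item Without leaving the orbit, we may exchange $a$ and $b$, negate both of them,
permute the $x_i$, and change the sign of any $x_i$.
\item Let $y=\sum y_iu_i$ with $\sum y_i$ even, so that $y^2$ is even. The Eichler
transvection
\[
e\mapsto e+y-\tfrac12y^2f,\qquad f\mapsto f,\qquad u_i\mapsto u_i-(u_i\cdot y)f
\]
is an isometry of $\Lambda$. Hence $[a,b,x]\sim[a,b',x+2ay]$ for some integer
$b'$.
\item If $a=1$, then $[a,b,x]\sim\sigma_0$. Indeed, for one choice of the sign,
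the vector $y$ defined by $x+2y=\pm u_1+u_2+\cdots+u_m$ has even coordinate sum.
Apply (ii); then $b'=1$ by \eqref{E:norm}, and (i) removes the sign.
\end{enumerate}
\end{obs}

The first lemma lifts an isotropic line modulo $p$ to a hyperbolic pair over $\Z$.

\begin{lem}\label{L:lift}
Let $M$ be an even lattice containing a hyperbolic pair, and let $p$ be a prime.
Let $v\in M$ satisfy $2p\mid v^2$ and $v\cdot M\not\subset p\Z$. Then $M$ contains
a hyperbolic pair $(e',f')$ with $e'\in cv+pM$ for some integer $c$ prime to $p$.
\end{lem}

\begin{proof}
If $(g,g')$ is a hyperbolic pair and $z\in M$ is orthogonal to $g$ and $g'$, then
$(g+z-\frac12z^2g',\,g')$ is again a hyperbolic pair. So the members of hyperbolic
pairs generate $M$, and we can choose $(g,g')$ with $p\nmid v\cdot g$. Take
integers $c,d$ with $c(v\cdot g)+pd=1$, and put $w=cv+pdg'$. Then $w\cdot g=1$ and
$2p\mid w^2$. The vectors $e'=w-\frac12w^2g$ and $f'=g$ have the required
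properties.
\end{proof}

The second lemma is the step that takes the place of Nikulin's theorem.

\begin{lem}\label{L:move}
Let $m\geq9$, and let $p$ be a prime that does not divide the vector $x$. If
$[a,pb,x]\sim\sigma_0$, then $[pa,b,x]\sim\sigma_0$.
\end{lem}

\begin{proof}
Put $\sigma=[a,pb,x]$ and $M=\sigma^\perp$. The lattice $M$ is even, because
$\sigma$ is characteristic. It contains a hyperbolic pair, because
$\sigma_0^\perp$ contains the hyperbolic pair
\[
\big([1,1,u_1+\cdots+u_8],\ [1,1,u_2+\cdots+u_9]\big).
\]
Likewise, since $\sigma_0\cdot u_1=-1$, there is $s\in\Lambda$ with
$\sigma\cdot s=1$.

The vector $v=e-2pbs$ lies in $M$, and $2p\mid v^2$. Choose $i$ with
$p\nmid x_i$. The vector $x_if+2au_i$ lies in $M$, and its product with $v$ is
congruent to $x_i$ modulo $p$. Lemma \ref{L:lift} therefore gives a hyperbolic
pair $(e',f')$, orthogonal to $\sigma$, with
\[
e'=ce+py,\qquad p\nmid c,\qquad y\in\Lambda.
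\]
In particular, $e$ and $e'$ define the same sublattice
\[
\Gamma=\{z\in\Lambda:p\mid z\cdot e\}=\{z\in\Lambda:p\mid z\cdot e'\}.
\]
Moreover $y\in\Gamma$. Indeed, $\sigma\cdot e'=0$ gives $\sigma\cdot y=-2bc$, so
$y^2$ is even; and then $(e')^2=0$ shows that $c(e\cdot y)=-p\,(y^2/2)$ is
divisible by $p$. This includes the case $p=2$.

Let $\tau$ be the isometry of $\Lambda\otimes\Q$ that sends $e$ to $pe$, sends $f$
to $f/p$, and fixes the vectors orthogonal to both. Define $\tau'$ in the same way
from $(e',f')$. Each of the two pairs spans an orthogonal summand of $\Lambda$, so
\[
\tau^{-1}\Lambda=\Gamma+\Z\,\frac ep,\qquad
(\tau')^{-1}\Lambda=\Gamma+\Z\,\frac{e'}p.
\]
These lattices are equal, because $e'/p=c\,(e/p)+y$, the vectors $e$ and $y$ lie
in $\Gamma$, and $c$ is prime to $p$. Hence $\tau\circ(\tau')^{-1}$ is an isometry
of $\Lambda$. As $\tau'$ fixes $\sigma$, this isometry takes $\sigma$ to
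$\tau(\sigma)=[pa,b,x]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:orbit}]
\emph{The case $m\leq8$.} Choose $[a,b,x]\sim\sigma$ with $\sum x_i^2$ minimal. By
Observation \ref{O:moves}(i), we may assume that $1\leq a\leq b$ and
$x_1\geq\cdots\geq x_m\geq1$. Put $x_i=1$ for $m<i\leq8$, so that \eqref{E:norm}
becomes $8ab=x_1^2+\cdots+x_8^2$.

Minimality gives $x_1+x_2\leq2a$. Indeed, if $m\geq2$, Observation
\ref{O:moves}(ii) with $y=-u_1-u_2$ adds $4a(2a-x_1-x_2)$ to $\sum x_i^2$. If
$m=1$, taking $y=-2u_1$ adds $8a(2a-x_1)$, so the odd number $x_1$ is at most
$2a-1$. It follows that
\[
8a^2\leq8ab\leq x_1^2+7x_2^2=2(x_1+x_2)^2-(x_1-x_2)(x_1+5x_2)\leq8a^2.
\]
Equality holds throughout, so $a=b=x_1=\cdots=x_8$. By primitivity the common
value is $1$, and $[a,b,x]=\sigma_0$.
\medskip

\emph{The case $m\geq9$.} Write $\sigma=[a,b,x]$; we may assume that $a>0$. Let
$t$ be the product of the primes that divide $x_2$ but not $x_1$. By Observation
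\ref{O:moves}(ii),
\[
\sigma\sim[a,b',x'],\qquad x'=x+4atu_1,
\]
and $b'>0$ by \eqref{E:norm}. A prime that divides $x'$ divides both $x_2$ and
$x_1+4at$. It is thus odd, and it divides exactly one of $x_1$ and $t$. It cannot
divide $t$, for then it would divide $x_1$ too. So it divides $x_1$, and hence
$a$. Since $[a,b',x']$ is primitive, we conclude that no prime factor of $b'$
divides $x'$.

Now $[1,ab',x']$ satisfies \eqref{E:norm}, so $[1,ab',x']\sim\sigma_0$ by
Observation \ref{O:moves}(iii). Apply Lemma \ref{L:move} once for each prime
factor of $b'$, counted with multiplicity. This gives $[b',a,x']\sim\sigma_0$, and
$[b',a,x']\sim[a,b',x']\sim\sigma$.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{T:lattice}]
(i) $\Rightarrow$ (ii): See Proposition \ref{P:contract}.
\medskip

(ii) $\Rightarrow$ (i): The two initial pairs have the toric systems $(h,h,h)$ and
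$(e,f,e,f)$. If $(D_0,\ldots,D_{n+1})$ is a toric system with sum $\sigma$, then
its augmentation \cite{hp}
\[
(D_0-R,\ R,\ D_1-R,\ D_2,\ \ldots,\ D_{n+1})
\]
is a toric system in the blow-up, with sum $\sigma-R$.
\medskip

(ii) $\Rightarrow$ (iii): The initial pairs give the first two cases. A blow-up
keeps the vector characteristic, raises the rank by one and lowers the square by
one. The new vector has product $1$ with $R$, so it is primitive. By
\eqref{E:iso}, any positive number of blow-ups therefore leads to the third case.
\medskip

(iii) $\Rightarrow$ (ii): For $n\geq3$, use \eqref{E:iso} and Proposition
\ref{P:orbit}. If $\Lambda=\Z h$, then $\sigma=\pm3h$. If $\Lambda=U$, then
$\sigma=2ae+2bf$ with $ab=1$, so $\sigma=\pm(2e+2f)$. If
$\Lambda=\Z h\oplus\Z R$ with $h^2=1$ and $R^2=-1$, then $\sigma=ah+bR$ with
$a^2-b^2=8$, so $|a|=3$ and $|b|=1$. In each of these three cases, changing the
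signs of basis vectors shows that the pair is standard.
\end{proof}

\end{document}
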